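\documentclass[twocolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\lan{\langle}
\def\ran{\rangle}

\begin{document}

\title{Close packing and dynamical arrest in models with controlled frustration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The annealed frustrated lattice gas with controlled frustration is studied
rigorously on the cubic lattice. When the loops of length $4$, or of lengths $4$
and $6$, are constrained, the maximum density is exactly $13/16$, close to the
density where simulations had located a glass transition. At this density no
particle can move. As it is approached the entropy remains extensive and the
equilibrium hopping rate is of order $(13/16-\rho)^2$, so that the diffusion
coefficient and the inverse relaxation time vanish at least quadratically. We also
show that the quenched model is not recovered when loops of every length are
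constrained.
\end{abstract}

\maketitle

Slow relaxation is common to spin glasses, whose disorder is imposed from outside,
and to glass formers, which generate their own. In mean field the two are described
by the same dynamical equations \cite{pspin}, while in three dimensions their
relation has been explored mostly by simulation. To this end Fierro \cite{F}
introduced a lattice gas whose interactions are annealed, but must retain the
quenched amount of frustration on the loops up to a length $r_{max}$. For
$r_{max}=6$, the relaxation time and the diffusion coefficient measured on an $8^3$
lattice were fitted by $\tau\sim(\rho_\tau-\rho)^{-\gamma_\tau}$ and
$D\sim(\rho_D-\rho)^{\gamma_D}$, with $\rho_\tau=0.79\pm0.02$,
$\gamma_\tau=4.9\pm0.7$, $\rho_D=0.80\pm0.01$ and $\gamma_D=2.46\pm0.19$. For
$r_{max}=4$ only liquid-like behavior was seen, up to $\rho=0.76$. It was also
conjectured that the quenched model is recovered as $r_{max}\to\infty$. Fits of this
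kind can mislead: in the Kob--Andersen lattice gas a similar apparent transition was
later shown to be absent \cite{TBF}. We know of no rigorous result on either the
arrest or the conjecture, and in the present paper we treat both.

We consider the frustrated lattice gas (FLG) \cite{FLG},
\be
-{\cal H}=J\sum_{\lan ij\ran}(\epsilon_{ij}S_iS_j-1)n_in_j+\mu\sum_i n_i ,
\ee
with $S_i,\epsilon_{ij}=\pm1$ and $n_i=0,1$, on a periodic cubic lattice of $N=L^3$
sites, with $L\ge8$ even. As in Ref.~\cite{F} we take $T/J=0$. In terms of
$\sigma_i=S_in_i$, a configuration is then allowed if and only if
$\epsilon_{ij}\sigma_i\sigma_j\ge0$ on every bond. A loop is a closed self-avoiding
path. It is frustrated if the product of its interactions is $-1$, and in that case
it must contain a vacancy.

Let $V$ be the number of vacancies, $\rho=1-\lan V\ran/N$ the density, and $N_r$ the
number of frustrated loops of length $r$. The model requires $\lan N_r\ran$ to take
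its quenched value, half the number of such loops, for every $r\le r_{max}$. There
are $3N$ plaquettes and $22N$ loops of length $6$, so the first two constraints are
\be
\lan N_4\ran=\tfrac32N,\qquad \lan N_6\ran=11N. \label{con}
\ee
The equilibrium law is the Gibbs law with one Lagrange multiplier for each
constraint. This is Morita's constrained annealing \cite{Morita,Kuhn}, which was
applied to frustration in Refs.~\cite{TV,PSP}. The unconstrained annealed FLG was
studied in Ref.~\cite{fdc}.

The particles move as in Ref.~\cite{F}. At rate $1$ each of them chooses one of the
six directions and a new spin at random, and hops if the target is vacant and the
result is allowed. The interactions may evolve by any moves with symmetric rates,
however fast or nonlocal, that leave $\sigma$ unchanged, keep the configuration
allowed, and conserve the constrained $N_r$. The equilibrium law is then reversible.
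We denote by $a$ the mean number of hops per unit time divided by $\rho N$, and put
\be
\delta=\tfrac{13}{16}-\rho .
\ee

We first determine the maximum density for $r_{max}=4$ and $6$, then the behavior of
$a$ near it, which bounds $\tau$ and $D$. Finally we consider the limit
$r_{max}\to\infty$.

\medskip
\noindent{\bf Theorem 1.} {\it
(i) Every law on allowed configurations with $\lan N_4\ran=3N/2$, in equilibrium or
not, has $\rho\le13/16$ and $a\le\delta/\rho$.
(ii) If $L$ is a multiple of $8$, there is an allowed configuration with $13N/16$
particles, $N_4=3N/2$ and $N_6=11N$.}
\medskip

Removing particles does not change the $N_r$. Hence for $r_{max}=4$ and for
$r_{max}=6$ the attainable densities are exactly those up to $13/16$, and at
$13/16$ no hop is possible.

{\it Proof of (i).} Define the deficit
\be
\Delta=8V-N_4, \qquad\text{so that}\quad \lan\Delta\ran=8\delta N .
\ee
The twelve plaquettes at a site $i$ correspond to the pairs of perpendicular bonds
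at $i$. Reversing a set $B$ of these bonds changes the frustration of the $\phi(B)$
plaquettes that contain exactly one bond of $B$. One has $\phi=0$ for $|B|=0,6$ and
$\phi=4$ for $|B|=1,5$. Two or three mutually perpendicular bonds give $\phi=6$, the
other sets of two or three bonds give $\phi=8$, and complementary sets give the same
value.

To {\it fill} a vacancy $i$ is to put a particle there and reverse a set $B$ of its
bonds so that the result is allowed. This is always possible, and it lowers $\Delta$
by an even number between $8-\phi(B)\ge0$ and $16$. Once all vacancies are filled no
loop is frustrated, and $\Delta=0$. Therefore $\Delta\ge0$ in every allowed
configuration, and $\rho\le13/16$.

Let $g_i$ be the largest value of $8-\phi(B)$ among the ways of filling $i$, with
$g_i=0$ if $i$ is occupied. Filling a site does not affect $g$ at the other sites of
the same parity. By filling all even vacancies, or all odd ones, in the optimal way
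we obtain
\be
\sum_i g_i\le2\Delta. \label{gsum}
\ee

Let $m_i$ be the number of allowed hops $(j,s)$ into a vacancy $i$, where $j$ is the
starting site and $s$ the new spin; put $m_i=0$ if $i$ is occupied. A hop $(j,s)$ is
allowed exactly when $\epsilon_{ik}\sigma_k=s$ for all occupied neighbors $k\ne j$.
If the values $\epsilon_{ik}\sigma_k$ of the occupied neighbors all agree, then
$g_i=8$ and $m_i\le6$. If they do not, then $m_i\le2$, and $m_i\ge1$ exactly when
$i$ can be filled by reversing one bond, that is, when $g_i=4$. Thus
\be
{\bf 1}\{g_i=4\}\le m_i\le\tfrac34\,g_i\,{\bf 1}\{g_i\ge4\}. \label{mi}
\ee
Each hop has rate $1/12$. By eqs.~(\ref{gsum}) and (\ref{mi}) the total hopping rate
is at most $\Delta/8$, and averaging gives $a\le\delta/\rho$. $\square$

{\it Proof of (ii).} We need to count the frustrated loops of length $6$. Of the
$22N$ loops, $6N$ are flat rectangles. The others lie in unit cubes, $16$ in each:
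twelve bound two adjacent faces, and four bound three faces that meet at a corner
(opposite corners give the same loop). A loop is frustrated when it bounds an odd
number of frustrated plaquettes. This gives two rules.

(a) A cube with two adjacent frustrated faces, or with four frustrated faces,
contains exactly $8$ frustrated loops of length $6$. The two kinds of loops
contribute $6+2$, except when the cube has just two unfrustrated faces and these are
opposite, in which case they contribute $8+0$.

(b) The number of frustrated rectangles is the total perimeter of the frustrated
regions in all the lattice planes.

Let $I$ be a periodic set of integers whose consecutive elements differ by $2$ or
$3$. Choose periodic signs $\eta_d$, $d\in I$, that are opposite for elements at
distance $2$. Call {\it rod} a vertical lattice line with $x-y\in I$. Put vacancies
at the sites with
\be
x-y\in I,\qquad x+z\ \text{even},
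\ee
and particles with spin $+1$ everywhere else. Make the two $x$ bonds of each vacancy
negative. Give the bond of a rod between heights $z$ and $z+1$ the sign
$\eta_{x-y}(-1)^z$. All other bonds are positive. Every negative bond has a vacant
end, so the configuration is allowed.

No two vacancies lie on a common plaquette. Each vacancy frustrates the $2\times2$
{\it block} of $xy$ plaquettes around it. On each of its two vertical bonds it also
frustrates a {\it domino}, the two coplanar plaquettes containing that bond. The
domino lies in the $xz$ plane if the bond is positive and in the $yz$ plane if it is
negative. This makes eight plaquettes per vacancy, so $\Delta=0$.

The base of a unit cube has three consecutive values of $x-y$ at its corners, so
every cube meets a rod and contains a vacancy. It contains at most two, because among
any three corners two share a face. Each vacancy frustrates two adjacent faces of the
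cube, since its $x$ bond is negative and its $y$ bond is positive. By rule (a) the
cubes contribute $8N$ to $N_6$.

The block and the two dominoes of a vacancy have total perimeter $8+6+6=20$, and from
this we must subtract twice the length of the contacts. Coplanar dominoes share no
side. Indeed along a rod they occur at alternate heights, rods at distance $2$ carry
them at different heights, and the other rods are too far apart. Two blocks in the
same plane have an even $x$ displacement. Let $b$ be the distance from $x-y$ to the
next larger element of $I$, and count contacts on that side only. If $b=2$, the block
at $(x,y)$ touches those displaced by $(2,0)$ and $(0,-2)$, along a total length $4$.
If $b=3$, it touches only the one displaced by $(2,-1)$, along a length $1$. The net
perimeter per vacancy is $12$ or $18$, which in both cases equals $6b$. Each element
of $I$ modulo $L$ carries $L^2/2$ vacancies, and the gaps $b$ add up to $L$, so the
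rectangles contribute $3N$. Hence for every such $I$
\be
\Delta=0,\qquad N_6=11N,\qquad V=N/(2\bar b), \label{family}
\ee
where $\bar b$ is the mean gap. Take $I=\{0,3,6\}+8\mathbb Z$, with
$\eta_0=\eta_3=-\eta_6=1$. Then $\bar b=8/3$, so $V=3N/16$ and $N_4=8V=3N/2$.
$\square$

In equilibrium the linear bound on $a$ can be replaced by the exact order of
magnitude. The reason is that the cheapest defects have deficit $2$, whereas a hop
needs a deficit $4$. Below, $c$ and $C$ denote positive constants independent of $L$
and $\delta$.

\medskip
\noindent{\bf Theorem 2.} {\it
Let $r_{max}=4$ or $6$, and let $L$ be a multiple of $12$. There is a $\delta_0>0$,
independent of $L$, such that for $0<\delta\le\delta_0$ the equilibrium law satisfies
\be
c\,\delta^2\le a\le C\delta^2,\qquad |\beta\mu-4\ln(1/\delta)|\le C, \label{main}
\ee
and the entropy of the occupation variables is at least $cN$.}
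\medskip

{\it Proof.} We write the equilibrium weight of an allowed configuration
$(\sigma,\epsilon)$ as $e^{\Phi}$, with
\be
\Phi=-\lambda\Delta+hV+KN_6 .
\ee
Here $K=0$ for $r_{max}=4$. Allowing for the two values of $S_i$ at a vacancy, we
have $\beta\mu=8\lambda-h+\ln2$. We shall show that $h$ and $K$ stay bounded as
$\delta\to0$, and then compare configurations that differ locally.

{\it Step 1: a configuration with $\Delta=0$ and $N_6>11N$.} Start from
$I=2\mathbb Z$ and $\eta_d=(-1)^{d/2}$. The vacancies are then the sites whose three
coordinates have the same parity, and all $xy$ plaquettes are frustrated. We modify
the rods with $x\equiv y\equiv0\pmod4$. Fill their vacancies with spin $+1$ and make
all bonds touching these rods positive. Then, in every period of six heights, create
two vacancies. One is at height $1$, with its two vertical bonds negative. The other
is at height $4$, with its $+y$, $-y$ and $+x$ bonds negative.

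Each new vacancy frustrates eight plaquettes, none of which is frustrated by another
vacancy, so $\Delta=0$. Each cube contains one vacancy with odd coordinates and at
most one other, and each of these frustrates two adjacent faces. The cubes therefore
still contribute $8N$.

It remains to count, in one period of a modified rod, the frustrated rectangles that
contain a plaquette touching the rod. Four columns of vertical plaquettes touch the
rod. We read each column upwards, writing $1$ for a frustrated plaquette. The four
coplanar columns just beyond them are unchanged, and read $101010$ or $010101$. Before
the modification each inner column was the complement of its outer neighbor.
Afterwards the $+x$, $+y$ and $-y$ columns read $110110$, and the $-x$ column reads
$110000$. Both words differ from either alternating word in three places. In the $xy$
planes, an unfrustrated block appears at heights $0$ and $2$, and an unfrustrated
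domino at height $4$. The counts are
\begin{center}
\begin{tabular}{lcc}
\hline
rectangles & before & after\\
\hline
along an inner column & $24$ & $4+4+4+2$\\
inner with outer column & $24$ & $3+3+3+3$\\
across the rod & $0$ & $2$\\
in the $xy$ planes & $0$ & $8+8+6$\\
\hline
total & $48$ & $50$\\
\hline
\end{tabular}
\end{center}
No rectangle involves two modified rods. A cell of $4\times4\times6$ sites now has
$23$ vacancies instead of $24$, and two more frustrated loops of length $6$.

{\it Step 2: the multipliers.} Configurations with $\Delta=0$ realize the following
values of $(V/N,N_6/N)$:
\[
(0,0),\quad(\tfrac16,11),\quad(\tfrac14,11),\quad(\tfrac{23}{96},11+\tfrac1{48}).
\]
They come from the full ferromagnet, from eq.~(\ref{family}) with $I=3\mathbb Z$ and
$I=2\mathbb Z$, and from Step 1. The point $(3/16,11)$ is interior to their convex
hull.

Mix these four configurations, with total weight $1-\delta$, with the empty
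ferromagnet, with weight $\delta$. All such mixtures have $\lan\Delta\ran=8\delta N$.
For $\delta\le\delta_0$, their averages of $(V/N,N_6/N)$ cover a disk of fixed radius
$R$ around the prescribed point $(3/16+\delta,11)$. In particular, the prescribed
averages of $(\Delta,V,N_6)$ are interior to the set of attainable ones, so the
multipliers exist.

Let $\Xi=\sum e^\Phi$. The entropy $\ln\Xi-\lan\Phi\ran$ is at most $N\ln24$, because
there are at most $3^N8^N$ configurations. Thus every allowed configuration satisfies
\be
\Phi-\lan\Phi\ran\le N\ln24. \label{ent}
\ee
When eq.~(\ref{ent}) is averaged over the mixtures just described, $\lambda$ cancels,
and we get $R\,(h^2+K^2)^{1/2}\le\ln24$. Applying it to the empty ferromagnet then
gives $\lambda\ge-C$. For $r_{max}=4$ the argument is the same with $N_6$ omitted. So
$h$, $K$ and $\xi=e^{-2\lambda}$ are bounded.

{\it Step 3: local changes.} Let $Q_i$ be the $3\times3\times3$ cube of sites centered
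at $i$. Call a map between allowed configurations {\it local} if it alters only
$\sigma$ in $Q_i$ and the bonds touching $Q_i$. Under such a map each configuration
has a bounded number of preimages, and $V$, $N_6$ and $\Delta$ change by bounded
amounts. By Step 2, the following hold for an event $E$ and $k=0,1,2$.

(A) If a local map lowers $\Delta$ by at least $2k$ on $E$, then $P(E)\le C\xi^k$.

(B) If a local map sends every configuration into $E$ and raises $\Delta$ by at most
$2k$, then $P(E)\ge c\,\xi^k$.

\noindent Both statements also hold conditionally on the variables that local maps
leave untouched.

Filling $i$ gives $P(g_i\ge4)\le C\xi^2$, by (A). For the converse, fill all vacancies
in $Q_i$. This does not raise $\Delta$, and it leaves no frustrated plaquette at $i$.
Then remove the particle at $i$ and reverse a set $B$ of its bonds. This raises
$\Delta$ by exactly $8-\phi(B)$ and makes $g_i=8-\phi(B)$. Taking for $B$ one bond, or
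two perpendicular bonds, we obtain from (B)
\be
P(g_i=4)\ge c\,\xi^2,\qquad P(g_i=2)\ge c\,\xi . \label{low}
\ee
With eq.~(\ref{mi}) this proves $c\,\xi^2\le a\le C\xi^2$. With eq.~(\ref{gsum}) it
proves $\delta\ge c\,\xi$.

To bound $\delta$ from above, put $s_i=\sigma_i$ on the particles and $s_i=1$ on the
vacancies. Fill all vacancies in a fixed order, each time setting $\sigma_i=1$ and
$\epsilon_{ij}=s_is_j$ on the six bonds at $i$. Let $d_i$ be the drop of $\Delta$ at
the turn of $i$, with $d_i=0$ for occupied $i$. Then $\Delta=\sum_id_i$, and each
$d_i$ is even and lies between $0$ and $16$. The plaquettes at $i$ are affected only
by fillings inside $Q_i$. So filling only the vacancies of $Q_i$, in the same order
and by the same rule, lowers $\Delta$ by at least $d_i$. By (A),
$P(d_i>0)\le C\xi$, and therefore $\delta\le C\xi$. Thus $\xi$ is of order $\delta$,
which proves eq.~(\ref{main}).

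Finally, after filling $Q_i$ we may leave $i$ occupied, or we may empty it and reverse
two opposite bonds. Neither operation raises $\Delta$. By (B) with $k=0$, each value
of $n_i$ has conditional probability at least $c$ given all occupations outside
$Q_i$. The chain rule for entropy, applied to the sites with even coordinates, gives
the last assertion. $\square$

The bounds on $a$ also hold when the numbers themselves, rather than their averages,
are constrained up to a vanishing tolerance per site \cite{notaens}.

We now turn to the quantities measured in Ref.~\cite{F}. The equilibrium relaxation
function of the self-overlap is
$\lan q\ran(t)=(\rho N)^{-1}\sum_i\lan\sigma_i(0)\sigma_i(t)\ran$. A hop changes
$\sigma$ by one unit at two sites, so
\be
\lan q\ran(t)\ge1-2at. \label{q}
\ee
Hence the time $\tau$ at which $\lan q\ran$ first falls to a fixed value below $1$ is
at least $c/a$.

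For the diffusion coefficient we use the standard time reversal argument \cite{DFGW}.
Write the displacement of a labeled particle in time $t$ as $X=Y+Y'$, where $Y'$ is
the time integral of its drift. Then $Y$ is a martingale, and $\lan|Y|^2\ran$ is the
mean number of hops of that particle. Time reversal preserves the law of the path and
the value of $Y'$, and changes the sign of $X$. So $\lan X\cdot Y'\ran=0$, and
$\lan|X|^2\ran=\lan|Y|^2\ran-\lan|Y'|^2\ran\le\lan|Y|^2\ran$. Summing over the
particles gives $\lan\Delta r^2\ran(t)\le at$, that is, $D\le a/6$. Together with
Theorem 2 this yields, for $r_{max}=4$ and $6$ and uniformly in $L$,
\be
\tau\ge c\left(\tfrac{13}{16}-\rho\right)^{-2},\qquad
D\le C\left(\tfrac{13}{16}-\rho\right)^{2}. \label{final}
\ee

We finally consider large $r_{max}$. For given interactions, let $M(\epsilon)$ be the
largest allowed number of particles. Let $Z(\epsilon)$ be the sum of $\zeta^{N-V}$
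over the allowed $\sigma$, with fugacity $\zeta=e^{\beta\mu}/2$. If $U$ is the uniform
law on the interactions, the quenched pressure and maximum density are
$p_q=E_U\ln Z/N$ and $\rho_q=E_UM/N$. In variational form \cite{Kuhn}, their annealed
counterparts are
\begin{align}
p_{an}&=\frac1N\max_P\,\big[E_P\ln Z-H(P|U)\big],\\
\rho_{an}&=\frac1N\max_P\,E_PM .
\end{align}
Here $H$ is the relative entropy, and $P$ ranges over the laws of the interactions
that obey the constraints up to $r_{max}$.

\medskip
\noindent{\bf Theorem 3.} {\it
There are $\kappa>0$ and an integer $\ell$ such that $\rho_{an}\ge\rho_q+\kappa$ for
every $r_{max}$ and every multiple $L$ of $\ell$. If $\zeta>0$ is sufficiently small,
or if $\zeta>3^{36}$, then likewise $p_{an}\ge p_q+\kappa$, with $\kappa$ and $\ell$
depending on $\zeta$. Both statements remain true if every individual loop is required
to be frustrated with probability $1/2$.}
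\medskip

{\it Proof.} Let $F$ stand for $M$ or $\ln Z$. Take a box of side $\ell$, a multiple
of $6$, and divide it into cells of $3\times3\times1$ sites. At the center of each
cell mark the $+x$, $-x$ and $+y$ bonds. Define two laws $A_\pm$ on the bonds inside
the box. Unmarked bonds are positive. Independently in each cell, the marked bonds are
uniform among the four sign patterns with product $\pm1$.

Let $W_G$ be the product of the interactions over a set $G$ of bonds. A cell
contributes to $E_\pm W_G$ the factor $1$ if $G$ contains none of its marked bonds,
$0$ if it contains one or two, and $\pm1$ if it contains all three. Therefore
\be
(E_+-E_-)W_G\in\{0,2\}, \label{W}
\ee
and the value $2$ requires three bonds of $G$ at one site. In particular, no loop
distinguishes $A_+$ from $A_-$.

We claim that the isolated box nevertheless satisfies
\be
(E_+-E_-)F\ge\gamma\,\ell^3, \label{gap}
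\ee
with $\gamma>0$ independent of $\ell$. A cell with a negative bond contains a
frustrated plaquette, because the $-y$ bond at its center is positive. Such a cell
needs a vacancy, and one at its center suffices. So $M$ is $\ell^3$ minus the number
of these cells. A cell is of this kind with probability $3/4$ under $A_+$ and $1$
under $A_-$, which gives $\gamma=1/36$ for $F=M$. For $\zeta\ge1$ we have
$0\le\ln Z-M\ln\zeta\le\ell^3\ln3$, so for $F=\ln Z$ we may take
$\gamma=(\ln\zeta)/36-\ln3$. This is positive for $\zeta>3^{36}$.

For small $\zeta$, regard $Z$ as a gas of mutually nonadjacent connected sets
$\Gamma$ of sites, with weights $2\zeta^{|\Gamma|}\chi_\Gamma$. Here $\chi_\Gamma$ is
$1$ if $\Gamma$ contains no frustrated loop, and $0$ otherwise. Equivalently,
$\chi_\Gamma$ is the average of $W_G$ over the subgraphs $G$ of $\Gamma$ with all
degrees even. The cluster expansion \cite{KP} shows that $\ln Z$ is analytic, and
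bounded by $C\ell^3$, in a disk of complex $\zeta$ that does not depend on $\ell$ or
$\epsilon$.

Since $\chi_\Gamma=1$ for $|\Gamma|\le3$, each term of order at most $\zeta^7$
contains at most one nonconstant $\chi_\Gamma$. By eq.~(\ref{W}) the term survives in
$E_+-E_-$ only if $\Gamma$ has an even subgraph with a site of degree at least $4$.
This requires seven sites: that site, four of its neighbors, and two more, because any
further site is adjacent to at most two of these neighbors. So the orders below
$\zeta^7$ cancel, and at order $\zeta^7$ only single sets contribute, each
nonnegatively. In every cell, the two plaquettes $(+x,+y)$ and $(-x,-y)$ at the center
form such a set, and it contributes $2\zeta^7\cdot2/4$. Hence we may take
$\gamma=\zeta^7/9-C\zeta^8$, which is positive for small $\zeta$. This proves
eq.~(\ref{gap}).

Now place the box in the periodic lattice. Dropping the constraints on the bonds that
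leave the box gives an upper bound on $F$, and emptying the surface of the box gives a
lower bound. These show that $F=F_{box}+F_{outside}+O(\ell^2)$, uniformly in the
interactions. We can therefore fix $\ell$ so that $(E_+-E_-)F\ge1$ for all values of
the bonds not inside the box.

Tile the lattice with such boxes. Let $P$ give them independently the law
$U+\theta(A_+-A_-)$, with $\theta=2^{-3\ell^3-2}$, and let the bonds between boxes be
uniform. A box has fewer than $3\ell^3$ bonds, so this is a probability law. By
eq.~(\ref{W}), every loop has $E_PW=E_UW=0$, and all the constraints hold. Changing
the boxes from $U$ to the new law one at a time gives
$E_PF\ge E_UF+\theta N/\ell^3$. The relative entropy of a box is at most its $\chi^2$
divergence, which is at most $2\theta^2\,2^{3\ell^3}=\theta/2$. The theorem follows
with $\kappa=\theta/(2\ell^3)$. $\square$

The value of $\kappa$ is extremely small, but it does not depend on $r_{max}$ or $L$,
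so the convergence conjectured in Ref.~\cite{F} does not hold. There is no conflict
with the results on constrained annealing that motivated the conjecture
\cite{notaPSP}.

In conclusion, the models with $r_{max}=4$ and $r_{max}=6$ both freeze completely at
$\rho=13/16=0.8125$, and they approach this density with extensive entropy and with a
hopping rate of order $\delta^2$. In particular, the model with $r_{max}=4$ does not
remain liquid-like at all densities. The fitted values $\rho_\tau$ and $\rho_D$ of
Ref.~\cite{F} lie within $1.3$ quoted errors of $13/16$, and the fitted exponents
exceed $2$, as in eq.~(\ref{final}). This suggests that the singularity extrapolated
from the simulations reflects close packing. We have not proved this: our bounds on
$\tau$ and $D$ are one-sided, and they do not exclude an additional arrest at a lower
density. At the other end of the family, constraining loops of all lengths leaves a
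strictly positive gap to the quenched model. Whether the pressure gap persists at
intermediate fugacities remains open, as do the mean field conjectures of
Ref.~\cite{F}.

\begin{thebibliography}{99}

\bibitem{pspin} T.~R. Kirkpatrick and D. Thirumalai, Phys. Rev. Lett. {\bf 58}, 2091
(1987).

\bibitem{F} A. Fierro, {\it Glass transition in models with controlled frustration},
arXiv:cond-mat/0409156 (2004).

\bibitem{TBF} C. Toninelli, G. Biroli, and D.~S. Fisher, Phys. Rev. Lett. {\bf 92},
185504 (2004).

\bibitem{FLG} M. Nicodemi and A. Coniglio, J. Phys. A {\bf 30}, L187 (1997).

\bibitem{Morita} T. Morita, J. Math. Phys. {\bf 5}, 1401 (1964).

\bibitem{Kuhn} R. K\"uhn, {\it Equilibrium ensemble approach to disordered systems I},
arXiv:cond-mat/9506028 (1995).

\bibitem{TV} G. Toulouse and J. Vannimenus, Phys. Rep. {\bf 67}, 47 (1980).

\bibitem{PSP} G. Paladin, M. Pasquini, and M. Serva, J. Phys. I France {\bf 5}, 337
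(1995).

\bibitem{fdc} A. Fierro, A. de Candia, and A. Coniglio, {\it Glass transition in the
quenched and annealed version of the frustrated lattice gas model},
arXiv:cond-mat/0009173 (2000).

\bibitem{notaens} This is the usual equivalence of ensembles. Fix $\delta$, and let
$\nu$ be uniform on the allowed configurations in which $V/N$ and the constrained
$N_r/N$ are within $\alpha$ of their prescribed values. We take $L\to\infty$ and then
$\alpha\to0$. Glue together independent equilibrium samples of side $\ell\gg1/\alpha$,
after emptying their surfaces. By the law of large numbers the result lies in the
window, so the entropy per site of $\nu$ is at least the equilibrium entropy per site
at size $\ell$, up to $O(1/\ell)$. Choose $\ell$ along a sequence attaining the upper
limit of the latter. Since the multipliers are bounded at fixed $\delta$, the relative
entropy per site of $\nu$ with respect to the equilibrium law tends to zero. In
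equilibrium the cubes $Q_i$ on a grid of spacing $12$, with the bonds touching them,
are independent given the remaining variables. By superadditivity of the relative
entropy, Pinsker's inequality and translation invariance, the conditional law of one
cube under $\nu$ approaches on average the equilibrium one. The bounds on
$P(g_i\ge4)$ and $P(g_i=4)$ in Step 3 hold conditionally, and so they pass to $\nu$.

\bibitem{DFGW} A. De Masi, P.~A. Ferrari, S. Goldstein, and W.~D. Wick, J. Stat. Phys.
{\bf 55}, 787 (1989).

\bibitem{KP} R. Koteck\'y and D. Preiss, Commun. Math. Phys. {\bf 103}, 491 (1986).

\bibitem{notaPSP} The conjecture was based on the high temperature expansion of the
Ising spin glass used in Ref.~\cite{PSP}. That expansion involves all graphs with even
degrees, including those with sites of degree four, and not only single loops.
Similarly, Morita's scheme is exact when all moments of the disorder are constrained
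\cite{Kuhn}. Theorem 3 shows that for the FLG the moments given by self-avoiding loops
are not sufficient.

\end{thebibliography}
\end{document}
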